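\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unconditional Montgomery Theorem]{A Short Proof of the Unconditional Montgomery Theorem for Pair Correlation of Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baluyot, Goldston, Suriajaya, and Turnage-Butterbaugh showed that Montgomery's pair correlation theorem, suitably stated, holds for $0\le\alpha\le1$ without the Riemann Hypothesis. Their proof starts from an explicit formula containing every zero of the zeta-function, and it needs the Korobov--Vinogradov zero-free region to discard the unwanted ones. We give a proof in which one contour integral, taken around a horizontal strip, yields an explicit formula that is already truncated. The Korobov--Vinogradov region is not used, and only classical textbook estimates are quoted. The error term also improves from $(\log T)^{-1/2}$ to $(\log T)^{-1+\varepsilon}$.
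\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Throughout, $\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$ run over the nontrivial zeros of $\zeta(s)$, repeated according to multiplicity. Montgomery's study \cite{Mon73} of the differences $\gamma-\gamma'$ rests on an asymptotic formula which he proved on the Riemann Hypothesis (RH). Baluyot, Goldston, Suriajaya, and Turnage-Butterbaugh \cite{BGST24} found that RH can be dropped if the real parts of the zeros are kept in his sum. For $x>0$ and $T\ge3$ their sum is
\begin{equation}\label{FxT}
F(x,T):=\sum_{0<\gamma,\gamma'\le T}x^{\rho-\rho'}w(\rho-\rho'),\qquad w(u):=\frac4{4-u^2},
\end{equation}
and its normalized form is
\begin{equation}\label{Falpha}
F(\alpha):=\Big(\frac T{2\pi}\log T\Big)^{-1}F(T^\alpha,T)\qquad(\alpha\in\mathbb R).
\end{equation}
Our purpose is to give a simpler proof of their theorem. We obtain it in the following form.

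\begin{theorem}\label{thm1}
For every real $\alpha$ we have $F(\alpha)=F(-\alpha)\ge0$. If $0<\varepsilon\le1/2$ is fixed and $T\to\infty$, then uniformly for $0\le\alpha\le1$,
\begin{equation}\label{main}
F(\alpha)=T^{-2\alpha}\big(\log T+O(1)\big)+\alpha+O\big((\log T)^{-1+\varepsilon}\big).
\end{equation}
\end{theorem}

The case $\varepsilon=1/2$ is \cite[Theorem 1]{BGST24}. That result was first applied to simple zeros under a hypothesis weaker than RH. It is now the analytic input in Lamzouri's proof \cite{Lam26} that more than two thirds of the zeros are simple and on the critical line, a theorem first obtained by Alp\"oge and Furman \cite{AF26} using Claude.

The only earlier proof we know that covers the whole range $0\le\alpha\le1$ is the one in \cite{BGST24}, with the correction in \cite[Section 3]{BGST25}. It derives Montgomery's explicit formula from Landau's and takes the mean square over $[0,T]$. It then cuts the zeros off at height $T\log^2T$, removes the remaining zeros outside $(0,T]$, and extends the integral to $\mathbb R$. Estimated trivially, these steps cost $O(x\log^3T)$, which exceeds the main term when $x$ is near $T$. The Korobov--Vinogradov region is used to recover the loss. The sum over primes is handled by quoting Goldston and Montgomery \cite{GM87}.

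There are other unconditional treatments of pair correlation. Murty and Zaharescu \cite{MZ02} worked in the Selberg class, and Aryan \cite{Ary22} dealt with the Fej\'er kernel. Ye \cite{Ye26} has used the contour of \cite{MZ02} to prove an integrated formula directly, and Wang \cite{Wan26} has carried the method of \cite{BGST24} over to short intervals. Both Ye and Wang keep $|\alpha|$ below a fixed constant less than $1$, where the loss just described does not matter.

Our proof never forms an explicit formula over all the zeros. We integrate
\begin{equation}\label{Z}
Z(s):=\frac{\zeta'}{\zeta}(s)+\sum_{n\le x}\frac{\Lambda(n)}{n^s}
\end{equation}
against Montgomery's kernel around an infinite horizontal strip. The poles of $Z$ give the finite sum over zeros, and the two poles of the kernel give the main term, already restricted to the right interval. What is left is an integral along each edge of the strip, and an average over the height of the upper edge shows that these can be estimated in absolute value. This replaces the formulas of Landau and Montgomery, the three truncation steps, the estimates for $N(T)$, and the Korobov--Vinogradov theorem. We also prove the required mean value over primes. Like the earlier proof, ours uses the prime number theorem and the sieve bound for prime pairs.

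Several ingredients are borrowed. The kernel, and the idea of writing $F(x,T)$ as a mean square, are Montgomery's; Lemma \ref{lem1} is \cite[Lemma 3]{BGST24}, reproved here by Plancherel's theorem. The function $Z$ comes from Landau's formula, which Montgomery evaluates at the same two points. Contours of finite height are familiar from the Landau--Gonek formula \cite{Gon93} and from \cite{MZ02}. Lemma \ref{lem3} uses the positivity behind Linnik's density lemma, in the manner of Selberg's work \cite{Sel46} on $S(t)$. Lemma \ref{lem5} follows the smoothing and sieve argument of \cite{GM87}, with trapezoids in place of extremal functions.

\section{Proof of Theorem \ref{thm1}}

Write $s=\sigma+i\tau$. We recall that $0<\beta<1$ and $|\gamma|>1$ for every zero, and that $\rho\mapsto1-\overline\rho$ permutes the zeros of a given ordinate. Beyond this we quote four standard estimates. The partial fraction expansion and the functional equation, each combined with Stirling's formula, give
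\begin{align}
\frac{\zeta'}{\zeta}(s)&=\sum_\rho\frac1{s-\rho}+O(\log\tau)&&(-1\le\sigma\le2,\ \tau\ge2),\label{partial}\\
\frac{\zeta'}{\zeta}(s)&=-\log|s|+O(1)&&(\sigma\le-1/4,\ \tau\ge1),\label{left}
\end{align}
where $\rho$ and $\overline\rho$ are summed together; see \cite[Chapters 12 and 17]{Dav00}. The prime number theorem \cite[Chapter 18]{Dav00} and the upper bound sieve \cite[Theorem 3.11]{HR74} give
\begin{align}
\sum_{n\le y}\Lambda(n)&=y+O\Big(\frac y{\log2y}\Big)&&(y\ge1),\label{PNT}\\
\sum_{m\le y}\Lambda(m)\Lambda(m+h)&\ll\frac h{\varphi(h)}\,y&&(1\le h\le y).\label{sieve}
\end{align}

For real $t$ put
\begin{equation}\label{kernel}
k_s(t):=\frac{2x^{s-1/2}}{(s+\frac12-it)(\frac32+it-s)},\qquad A(t):=\sum_{0<\gamma\le T}k_\rho(t).
\end{equation}
All norms $\|\cdot\|_p$ are taken in $L^p(\mathbb R)$ with respect to $t$.

\begin{lem}\label{lem1}
For $x>0$ and $T\ge3$ we have $2\pi F(x,T)=\|A\|_2^2$.
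\end{lem}

\begin{proof}[Proof of Lemma \ref{lem1}]
Since $k_\rho(t)=\int_{\mathbb R}e^{-|u|}(xe^u)^{\rho-1/2}e^{-itu}\,du$, Plancherel's theorem gives
\[
\frac{\|A\|_2^2}{2\pi}=\sum_{0<\gamma,\gamma'\le T}\int_{\mathbb R}e^{-2|u|}(xe^u)^{\rho+\overline{\rho'}-1}\,du
=\sum_{0<\gamma,\gamma'\le T}x^{\rho+\overline{\rho'}-1}w(\rho+\overline{\rho'}-1).
\]
Now replace $\rho'$ by $1-\overline{\rho'}$.
\end{proof}

From here on $T$ is large, and
\[
1\le x\le T,\qquad L:=\log T,\qquad c:=1+1/L\le5/4.
\]
Implied constants may depend on $\varepsilon$. Partial summation from $\sum_{n\le y}\Lambda(n)\ll y$ shows that
\begin{equation}\label{cheb}
\sum_{n\le x}\Lambda(n)\Big(\frac xn\Big)^\sigma\ll x+\frac x{1-\sigma}\quad(\sigma<1),\qquad
\sum_{n>x}\Lambda(n)\Big(\frac xn\Big)^\sigma\ll x+\frac x{\sigma-1}\quad(\sigma>1).
\end{equation}
The primes will enter through the series
\[
D(t):=\sum_{n\ge2}a_nn^{-it},\qquad a_n:=\frac{\Lambda(n)}{\sqrt n}\min\Big\{\frac nx,\frac xn\Big\}.
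\]
Taking $\sigma=-1/2$ and $\sigma=3/2$ in \eqref{cheb}, we see that
\begin{equation}\label{Dsup}
|D(t)|\le\sum_na_n\ll\sqrt x.
\end{equation}

The next lemma is the truncated explicit formula.

\begin{lem}\label{lem2}
Suppose that $U>1$ is not the ordinate of a zero. Let
\[
M(t):=-x^{it}\Big(D(t)+\frac1x\,\frac{\zeta'}{\zeta}\big(-\tfrac12+it\big)\Big)\qquad\text{for }1<t<U,
\]
and let $M(t):=0$ otherwise. Then for all real $t\ne1,U$,
\begin{equation}\label{explicit}
\sum_{0<\gamma\le U}k_\rho(t)=M(t)+I_1(t)-I_U(t),\qquad
I_\tau(t):=\frac1{2\pi i}\int_{-\infty}^\infty Z(\sigma+i\tau)\,k_{\sigma+i\tau}(t)\,d\sigma.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem2}]
For $\sigma>1$ we have $Z(s)=-\sum_{n>x}\Lambda(n)n^{-s}$. Thus, with $x$, $U$ and $t$ fixed, \eqref{left} and \eqref{cheb} show that $Z(s)k_s(t)=O(\sigma^{-2}\log|\sigma|)$ as $\sigma\to\pm\infty$ in the strip $1\le\tau\le U$. Hence $I_1(t)-I_U(t)$ is the sum of the residues of $Z(s)k_s(t)$ in this strip. The poles of $Z$ contribute the left side of \eqref{explicit}. The poles of the kernel lie in the strip exactly when $1<t<U$, and they then contribute
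\[
x^{-1+it}Z\big(-\tfrac12+it\big)-x^{1+it}Z\big(\tfrac32+it\big)=-M(t).\qedhere
\]
\end{proof}

We now choose the height $U$.

\begin{lem}\label{lem3}
There is a $U\in[T,T+1/L]$, not the ordinate of a zero, such that
\[
\sum_{T<\gamma\le U}x^{\beta-1/2}\ll\sqrt T\qquad\text{and}\qquad
\int_{-1/4}^c\Big|\frac{\zeta'}{\zeta}(\sigma+iU)\Big|\,x^{\sigma-1/2}\,d\sigma\ll\sqrt T.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem3}]
Let $s_0=c+iT$, and rescale by writing $z=L(s-s_0)$ and $z_\rho=L(\rho-s_0)$. The Dirichlet series gives $(\zeta'/\zeta)(s_0)\ll L$. Also $\operatorname{Re}\,(s_0-\rho)^{-1}\ge L|z_\rho|^{-2}$, because $c-\beta\ge1/L$. Taking real parts in \eqref{partial} at $s_0$, we obtain
\begin{equation}\label{positive}
\sum_\rho|z_\rho|^{-2}\ll1.
\end{equation}
Let $R$ be the rectangle $-1/4\le\sigma\le c$, $T\le\tau\le T+1/L$. On $R$ we have $|z|\le L(c-\sigma)+1$, and the number $c-\frac12-\frac13(c-\sigma)$ is positive and at least $\sigma-\frac12$. Therefore
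\begin{equation}\label{decay}
x^{\sigma-1/2}\le T^{c-1/2-(c-\sigma)/3}\ll\sqrt T\,e^{-|z|/3}\qquad(s\in R).
\end{equation}
Since $e^{-|z|/3}\ll|z|^{-2}$, the first bound of the lemma follows from \eqref{positive} for every $U\in[T,T+1/L]$.

For the second bound, subtract \eqref{partial} at $s_0$ from \eqref{partial} at $s\in R$. This gives
\[
\frac1L\,\frac{\zeta'}{\zeta}(s)=\sum_\rho\Big(\frac1{z-z_\rho}+\frac1{z_\rho}\Big)+O(1)
=\sum_\rho\frac1{z_\rho^2}\Big(\frac{z^2}{z-z_\rho}-z\Big)+O(1).
\]
As $1/|z|$ is locally integrable in the plane, the area integral of $\big(1+|z|+|z|^2/|z-a|\big)e^{-|z|/3}$ over $\mathbb C$ is bounded uniformly for $a\in\mathbb C$. Since $d\sigma\,d\tau$ is $L^{-2}$ times area measure in $z$, it follows from \eqref{positive} and \eqref{decay} that
\[
\iint_R\Big|\frac{\zeta'}{\zeta}(s)\Big|\,x^{\sigma-1/2}\,d\sigma\,d\tau\ll\frac{\sqrt T}L.
\]
The rectangle has height $1/L$ and contains finitely many zeros, so a suitable $U$ exists.
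\end{proof}

Fix this $U$, and let $M$ be the corresponding function in Lemma \ref{lem2}.

\begin{lem}\label{lem4}
For each fixed $p$ with $1<p\le2$ we have $\|A-M\|_p\ll_p\sqrt T\log L$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem4}]
Put $v=|\sigma-\frac12|$. The two factors in the denominator of $k_s$ have real parts $1+v$ and $1-v$, in some order. Bounding the former below by $1+v$ and integrating the latter, we find that
\[
\|k_s\|_p\ll_p x^{\sigma-1/2}\kappa(\sigma),\qquad\kappa(\sigma):=\frac1{(1+v)\,|1-v|^{1-1/p}}.
\]
The function $\kappa$ is bounded on $[-1/4,5/4]$, and $\kappa(\sigma)\log(|\sigma|+2)$ is integrable on $\mathbb R$. By Lemma \ref{lem2} and Minkowski's inequality,
\begin{equation}\label{mink}
\|A-M\|_p\ll_p\sum_{T<\gamma\le U}x^{\beta-1/2}+\sum_{\tau\in\{1,U\}}\int_{-\infty}^\infty|Z(\sigma+i\tau)|\,x^{\sigma-1/2}\kappa(\sigma)\,d\sigma.
\end{equation}
The sum over zeros is $O(\sqrt T)$ by Lemma \ref{lem3}. In the integrals we use
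\[
|Z(s)|\,x^{\sigma-1/2}\ll\sqrt x\,\Big(1+\min\Big\{L,\frac1{|\sigma-1|}\Big\}\Big)+\mathbf 1_{\sigma\le c}\,\Big|\frac{\zeta'}{\zeta}(s)\Big|\,x^{\sigma-1/2}.
\]
This follows from \eqref{cheb}; when $|\sigma-1|\le1/L$, apply \eqref{cheb} at $1-1/L$ and note that $x^{2/L}\le e^2$. The first term on the right contributes $O(\sqrt x\log L)$ to \eqref{mink}. The second contributes $O(L)$ from $\sigma\le-1/4$, by \eqref{left}. From $-1/4\le\sigma\le c$ it contributes $O(\sqrt T)$: for $\tau=U$ this is Lemma \ref{lem3}, and for $\tau=1$ the function $\zeta'/\zeta$ is bounded on the segment.
\end{proof}

The last lemma concerns only the primes.

\begin{lem}\label{lem5}
We have $\displaystyle\int_1^U|D(t)|^2\,dt=T\log x+O(TL^\varepsilon)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem5}]
Let $\Delta=T/L$. Let $W_\pm$ be the trapezoid obtained by convolving the indicator function of $[1\mp\Delta,U\pm\Delta]$ with the uniform probability density on $[-\Delta,\Delta]$. Then $W_-\le\mathbf 1_{[1,U]}\le W_+$, so it is enough to prove the stated formula for the two integrals $\int W_\pm|D|^2$. We have $\int W_\pm=T+O(\Delta)$ and, for real $\xi\ne0$,
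\[
\Big|\int_{\mathbb R}W_\pm(t)e^{i\xi t}\,dt\Big|\le\frac2{|\xi|}\min\Big\{1,\frac1{\Delta|\xi|}\Big\}\le\frac2{\Delta^\varepsilon|\xi|^{1+\varepsilon}}.
\]
Expanding the square therefore gives
\begin{equation}\label{expand}
\int_{\mathbb R}W_\pm|D|^2\,dt=\big(T+O(\Delta)\big)\sum_na_n^2+O\Big(\Delta^{-\varepsilon}\sum_{m<n}\frac{a_ma_n}{(\log(n/m))^{1+\varepsilon}}\Big).
\end{equation}
By \eqref{PNT} we have $\sum_{n\le y}\Lambda(n)^2=y\log y+O(y)$, and so by partial summation
\[
\sum_na_n^2=\int_1^\infty\min\Big\{\frac yx,\frac xy\Big\}^2\,\frac{\log y}y\,dy+O(1)=\log x+O(1).
\]
Thus the first term on the right of \eqref{expand} is $T\log x+O(T)$.

In the double sum, the pairs with $n>2m$ contribute $O(x)$ by \eqref{Dsup}. For the others write $n=m+h$ with $1\le h\le m$, so that $\log(n/m)\gg h/m$. By \eqref{sieve}, those with $y\le m<2y$ contribute
\[
\ll\frac1y\min\Big\{\frac yx,\frac xy\Big\}^2\sum_{h\le2y}\Big(\frac yh\Big)^{1+\varepsilon}\frac{hy}{\varphi(h)}
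\ll y^{1+\varepsilon}\min\Big\{\frac yx,\frac xy\Big\}^2,
\]
since $\sum_hh^{-\varepsilon}/\varphi(h)$ converges. Summing over $y=1,2,4,\ldots$ gives $O(x^{1+\varepsilon})$. Hence the last term in \eqref{expand} is $\ll\Delta^{-\varepsilon}x^{1+\varepsilon}\le TL^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{lem1} shows that $F(\alpha)$ is real and nonnegative. Interchanging $\rho$ and $\rho'$ in \eqref{FxT} shows that it is even.

By \eqref{left} and \eqref{Dsup}, for $1<t<U$ we have
\[
|M(t)|^2=\Big|\frac{\log t+O(1)}x-D(t)\Big|^2=\frac{\log^2t+O(L)}{x^2}+|D(t)|^2-\frac{2\log t}x\operatorname{Re}D(t)+O(1).
\]
We treat the cross term as in \cite[Section 3]{BGST25}, where the argument is credited to Garunk\v{s}tis and Paliulionyt\.{e}. Integration by parts gives $\int_1^Un^{-it}\log t\,dt\ll L$ for $n\ge2$, so by \eqref{Dsup} this term integrates to $O(L)$. Lemma \ref{lem5} now gives
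\begin{equation}\label{Mnorm}
\|M\|_2^2=\frac{TL}{x^2}\big(L+O(1)\big)+T\log x+O(TL^\varepsilon).
\end{equation}
In particular $\|M\|_2^2\ll TL^2$. Also $\|M\|_\infty\ll L+\sqrt x\ll\sqrt T$. With $q=4/\varepsilon$ it follows that
\[
\|M\|_q\le\|M\|_\infty^{1-2/q}\,\|M\|_2^{2/q}\ll\sqrt T\,L^{\varepsilon/2}.
\]
Let $1/p+1/q=1$. By H\"older's inequality and Lemma \ref{lem4},
\[
\big|\,\|A\|_2^2-\|M\|_2^2\,\big|\le2\|M\|_q\|A-M\|_p+\|A-M\|_2^2\ll TL^{\varepsilon/2}\log L+T\log^2L\ll TL^\varepsilon.
\]
By Lemma \ref{lem1}, then, $2\pi F(x,T)$ is also given by the right side of \eqref{Mnorm}. Taking $x=T^\alpha$ and dividing by $TL$, we obtain \eqref{main}.
\end{proof}

\begin{remark}
Lemmas \ref{lem1}--\ref{lem4} need nothing about the size of $\beta$ beyond $0\le\beta\le1$, and nothing about the distribution of primes beyond Chebyshev's upper bound. The full strength of \eqref{PNT} is used once, to evaluate $\sum a_n^2$.
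\end{remark}

\section{Application to Sums over Pairs of Zeros}

The results on simple zeros in \cite[Theorems 2 and 3]{BGST24} and in \cite{Lam26} use Theorem \ref{thm1} through its integrated form, \cite[Lemma 5]{BGST24}. We record that form with the improved error term. Write $\widehat r(z)=\int_{\mathbb R}r(\alpha)e^{-2\pi iz\alpha}\,d\alpha$.

\begin{lem}\label{lem6}
Fix $0<\varepsilon\le1/2$ and a real, even, integrable function $r$ that vanishes outside $[-1,1]$ and satisfies $r(\alpha)=r(0)+O(|\alpha|)$ near $0$. Then, as $T\to\infty$,
\[
\sum_{0<\gamma,\gamma'\le T}\widehat r\Big(\frac{i(\rho-\rho')L}{2\pi}\Big)w(\rho-\rho')
=\frac{TL}{2\pi}\Big(r(0)+2\int_0^1\alpha\,r(\alpha)\,d\alpha+O\big(L^{-1+\varepsilon}\big)\Big).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem6}]
By \eqref{Falpha} and evenness, the left side is $\frac{TL}{2\pi}\cdot2\int_0^1F(\alpha)r(\alpha)\,d\alpha$. Insert \eqref{main}. If the condition on $r$ near $0$ holds on $[0,\delta]$, where $0<\delta\le1$, then
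\[
2\int_0^1T^{-2\alpha}\big(L+O(1)\big)r(\alpha)\,d\alpha
=2\int_0^\delta T^{-2\alpha}\big(L+O(1)\big)\big(r(0)+O(\alpha)\big)\,d\alpha+O(LT^{-2\delta})=r(0)+O(1/L).
\]
The other two terms of \eqref{main} give the rest of the formula.
\end{proof}

\end{document}
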